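\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Radon projections from spherical means in corner-like domains: a proof by the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a wave with initial pressure $f$ is recorded on the boundary of
an octant in 3D, or of a sector with opening $\pi/N$ in 2D. A theorem of
Kunyansky expresses the Radon projections of the odd extension of $f$ through
these data. We give a short proof of it. Each Radon projection of $f$ is the
flux of an explicit divergence-free field through the measuring surface. The
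flux contains one term that is not measured, and this term cancels in the
alternating sum over reflections. The argument is the same in both dimensions,
covers all continuous $f$, and also gives the result for truncated data.
\end{abstract}

\section{Introduction}

In thermo- and photoacoustic tomography, an electromagnetic pulse creates a
pressure distribution $f$ inside an object, and the resulting sound wave is
recorded on a surface. When the speed of sound is constant, finding $f$ from
this record is equivalent to finding it from its spherical means with centers
on the surface.

Closed-form solutions are available for special surfaces, among them spheres,
planes and cylinders \cite{FPR,XW}, and the boundaries of some polygons and
polyhedra \cite{Kun-cube}. Another strategy is to convert the data into
classical Radon projections. It was used for a hyperplane by Beltukov
\cite{Beltukov}, and for the boundary of an octant or of a sector with opening
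$\pi/N$ by Kunyansky \cite{Kun}. Later work treats bounded surfaces, by means
of single layer potentials whose densities come from a scattering problem
\cite{DoKun}, or by solving an exterior problem for the wave equation
\cite{EHK}.

The subject of this paper is the main result of \cite{Kun}, namely Theorem~16
with the formula of Proposition~14 (numbers refer to the arXiv text). The only
proof known to us is the original one. It represents an odd combination of
smoothed plane waves by a single layer potential on the unbounded boundary.
For this, Green's representation is applied in a truncated corner and in a
ball, and the contributions of the distant sphere are compared. The potential
is then paired with $f$, and the smoothing is removed. We replace this
construction by the divergence theorem for one vector field. Besides that
theorem, we use only the Kirchhoff--Poisson solution of the wave equation.

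The formula, the odd extension, and the angle estimate that confines the
integration to a bounded set are all due to Kunyansky. Evaluating a wave at
retarded times before applying the divergence theorem is a classical device,
familiar from derivations of Kirchhoff's integral formula. For a bounded closed
surface, the analog of our Proposition~\ref{T:flux} is essentially the known
expression for a far field in terms of Cauchy data; see
\cite[Section~2.2]{CK} for the time-harmonic case and \cite{HY} for the time
domain. Related boundary integrals for Radon projections outside a sphere
appear in \cite{KK}. Our contribution is to prove such an identity directly
for a corner, and to observe that the theorem of \cite{Kun} follows from it by
a pairwise cancellation.

\section{Preliminaries}

\subsection{Formulation of the problem\label{S:formulation}}

Let $d=2$ or $3$, and let $Q\subset\R^d$ be the open set
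\begin{align*}
Q&=\{(r\cos\phi,r\sin\phi):\ r>0,\ 0<\phi<\pi/N\},\quad N=2,3,\dots, && d=2,\\
Q&=\{x:\ x_1>0,\ x_2>0,\ x_3>0\}, && d=3.
\end{align*}
We write $n=n(y)$ for the exterior unit normal on the faces of $Q$. The unknown
$f$ is continuous, and its support is a compact subset of $Q\cap B(0,r_0)$,
where $B(0,r_0)$ is an open ball. The pressure solves
\[
p_{ss}=\Delta p,\qquad p(0,x)=f(x),\qquad p_s(0,x)=0,\qquad s\geq0,\quad x\in\R^d,
\]
and the data are its values on $\partial Q$.

By the formulas of Kirchhoff and Poisson \cite[Section~2.4.1]{Evans},
\begin{equation}
p=P_s,\qquad P(s,x)=s\int f(x+sz)\,d\mu(z),\qquad s\geq0. \label{E:P}
\end{equation}
Here $\mu$ is a probability measure: the normalized area on the unit sphere in
3D, and $(2\pi)^{-1}(1-|z|^2)^{-1/2}dz$ on the unit disk in 2D. If $f$ is
smooth, then $P$ is smooth for $s\geq0$, and
\begin{equation}
P_{ss}=\Delta P,\qquad P(0,x)=0,\qquad P_s(0,x)=f(x). \label{E:wave}
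\end{equation}
We set $P=p=0$ for $s<0$. By (\ref{E:P}), $P$ is continuous,
$|P|\leq|s|\max|f|$, and
\begin{equation}
P(s,x)=0\quad\text{on the open set}\quad s<\operatorname{dist}(x,\supp f).
\label{E:causal}
\end{equation}

For a merely continuous $f$, the derivative $p=P_s$ may exist only as a
distribution. We therefore read the boundary integrals of $p$ as follows:
\begin{equation}
\int_{\partial Q}a(y)\,p(y\cdot\theta-t,y)\,dy
=-\frac{d}{dt}\int_{\partial Q}a(y)\,P(y\cdot\theta-t,y)\,dy. \label{E:meaning}
\end{equation}
The weights $a$ will be bounded, and the integrands will have bounded support,
locally uniformly in $t$. Thus (\ref{E:meaning}) agrees with the ordinary
integral for every $t$ if $p$ is continuous on $\R\times\partial Q$, and for
almost every $t$ if $p$ is locally integrable there.

\subsection{Reflections and the odd extension}

Let $W$ be the group generated by the reflections in the faces of $Q$. It is
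the dihedral group of order $2N$ in 2D, and the group of the eight sign changes
of coordinates in 3D. Let $M$ be the union of its mirrors, that is, of the $N$
lines through the origin with polar angles $k\pi/N$, or of the three coordinate
planes. The components of $\R^d\setminus M$ are the distinct convex cones $gQ$,
$g\in W$, which we call \emph{chambers}. The odd extension of $f$ is
\[
f_O(x)=\sum_{g\in W}\sigma_g f(gx),\qquad \sigma_g=\det g;
\]
it coincides with $f$ in $Q$.

For a unit vector $\omega$, let $(\Rad h)(t,\omega)$ be the integral of a
function $h$ over the hyperplane $x\cdot\omega=t$. An orthogonal change of
variables gives
\begin{equation}
(\Rad f_O)(t,\omega)=\sum_{g\in W}\sigma_g(\Rad f)(t,g\omega). \label{E:sum}
\end{equation}
This identity and the definition of $\Rad$ imply
\begin{equation}
(\Rad f_O)(t,g\omega)=\sigma_g(\Rad f_O)(t,\omega),\qquad
(\Rad f_O)(-t,-\omega)=(\Rad f_O)(t,\omega). \label{E:sym}
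\end{equation}
If $\omega\in M$, then some reflection $g\in W$ fixes $\omega$, and so
$(\Rad f_O)(t,\omega)=0$. By (\ref{E:sym}), it remains to find the projections
with $\omega\in Q$ and $t\leq0$.

\section{Radon projections as fluxes}

Fix a unit vector $\theta\notin M$. We shall evaluate the wave at the point $x$
at the time $s=x\cdot\theta-t$, where $t\leq0$ is a parameter.

\subsection{Bounded support}

Define
\[
\alpha(\theta)=\max\{\zeta\cdot\theta:\ \zeta\in M,\ |\zeta|=1\}<1;
\]
note that $\alpha(g\theta)=\alpha(\theta)$ for $g\in W$. The cone
$\{x:\ x\cdot\theta>\alpha(\theta)|x|\}$ is connected, contains $\theta$, and
does not meet $M$. Hence it lies in the chamber containing $\theta$. Outside
this chamber, and in particular on $\partial Q$, we thus have
$x\cdot\theta\leq\alpha(\theta)|x|$. For such $x$,
\begin{equation}
|x|\geq\frac{r_0+|t|}{1-\alpha(\theta)}
\quad\Longrightarrow\quad
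x\cdot\theta-t\leq|x|-r_0<\operatorname{dist}(x,\supp f). \label{E:bounded}
\end{equation}
By (\ref{E:causal}), $P$ and its derivatives then vanish at $(x\cdot\theta-t,x)$.

\subsection{A divergence-free field}

Assume now that $f$ is smooth and $t<0$. On the half-space
$H=\{x:\ x\cdot\theta\geq t\}$ consider the field
\[
V(x)=\theta\,P_s(x\cdot\theta-t,x)-(\nabla P)(x\cdot\theta-t,x),
\]
where the spatial gradient $\nabla P$ is taken before the time is substituted.
The chain rule and (\ref{E:wave}) give
\[
\operatorname{div}V=(P_{ss}+\theta\cdot\nabla P_s)-(\theta\cdot\nabla P_s+\Delta P)=0
\ \text{ in }H,\qquad V=f\,\theta\ \text{ on }\partial H.
\]

Let $C$ be a chamber that does not contain $\theta$, with exterior normal
$n_C$. By (\ref{E:bounded}), $V$ has bounded support in the convex polyhedron
$\overline C\cap H$, so the divergence theorem applies there. Since the
exterior normal of $H$ is $-\theta$, it yields
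\begin{equation}
\int_{\partial C\cap H}V\cdot n_C\,dy=\int_{C\cap\partial H}f\,dy. \label{E:chamber}
\end{equation}

If $\theta\notin Q$, take $C=Q$. Then (\ref{E:chamber}) says that the flux of
$V$ through $\partial Q\cap H$ equals $(\Rad f)(t,\theta)$.

If $\theta\in Q$, add (\ref{E:chamber}) over all chambers $C\neq Q$. The right
sides are zero, and the fluxes through faces shared by two of these chambers
cancel. Hence the flux through $\partial Q\cap H$ is zero. So is
$(\Rad f)(t,\theta)$, because $x\cdot\theta>0>t$ for all $x\in Q$.

In both cases the flux equals the projection. On $\partial Q\setminus H$ the
time $y\cdot\theta-t$ is negative and the wave vanishes, so we may integrate
over all of $\partial Q$. This establishes the following identity.

\begin{proposition}
\label{T:flux}
If $f\in C_0^\infty(Q)$, $\theta\notin M$ is a unit vector, and $t<0$, then
\begin{equation}
(\Rad f)(t,\theta)=\int_{\partial Q}\Big[(n\cdot\theta)\,p(y\cdot\theta-t,y)
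-(\partial_nP)(y\cdot\theta-t,y)\Big]\,dy. \label{E:flux}
\end{equation}
\end{proposition}

\section{Reconstruction of Radon projections}

The second term in (\ref{E:flux}) is not measured, but it disappears when we
substitute (\ref{E:flux}), with $\theta=g\omega$ and $\omega\notin M$, into
(\ref{E:sum}). Indeed, let $y$ lie on a face of $Q$, and let $\rho\in W$ be the
reflection in that face. Then $\rho y=y$, so that
\[
y\cdot\rho g\omega=y\cdot g\omega,\qquad \sigma_{\rho g}=-\sigma_g.
\]
The terms $\sigma_g(\partial_nP)(y\cdot g\omega-t,y)$ belonging to $g$ and to
$\rho g$ therefore cancel. For smooth $f$ and $t<0$ we are left with
\begin{equation}
(\Rad f_O)(t,\omega)=\int_{\partial Q}\sum_{g\in W}\sigma_g\,(n\cdot g\omega)\,
p(y\cdot g\omega-t,y)\,dy. \label{E:main}
\end{equation}
This is the formula of \cite{Kun}, where the pairs $(\sigma_g,g\omega)$ are
denoted by $(\sigma_j,\omega^{(j)})$.

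To pass to continuous $f$, put
\begin{equation}
\Phi(t)=\int_{\partial Q}\sum_{g\in W}\sigma_g\,(n\cdot g\omega)\,
P(y\cdot g\omega-t,y)\,dy. \label{E:Phi}
\end{equation}
For smooth $f$, integrating (\ref{E:main}) in $t$ gives
\begin{equation}
\Phi(t)-\Phi(0)=\int_t^0(\Rad f_O)(\tau,\omega)\,d\tau,\qquad t\leq0. \label{E:integrated}
\end{equation}
Both sides are linear in $f$. By (\ref{E:bounded}) and the bound
$|P|\leq|s|\max|f|$, both are at most $K\max|f|$ in absolute value, where $K$
depends only on $Q$, $r_0$, $t$ and $\omega$. A continuous $f$ is the uniform
limit of its mollifications, which are eventually supported in
$Q\cap B(0,r_0)$. Hence (\ref{E:integrated}) holds for continuous $f$. Since
$\Rad f_O$ is continuous in $t$, the function $\Phi$ is continuously
differentiable on $(-\infty,0]$, and $-\Phi'(t)=(\Rad f_O)(t,\omega)$. This is
(\ref{E:main}) in the sense of (\ref{E:meaning}), and the proof of the main
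theorem is complete.

\begin{theorem}[Kunyansky]
\label{T:main}
Let $f$ be a continuous function with compact support in $Q$. Then all
projections $(\Rad f_O)(t,\omega)$, $t\in\R$, $\omega\in\mathbb S^{d-1}$, are
recovered explicitly from the values of $p$ on $\partial Q$. For $t\leq0$ and
$\omega\notin M$, in particular for $\omega\in Q$, they are given by
(\ref{E:main}). For $\omega\in M$ they vanish. The remaining values follow from
(\ref{E:sym}).
\end{theorem}

Inverting the Radon transform \cite{Natterer} now gives $f_O$, and hence $f$.

The result for a bounded part of the boundary (compare
\cite[Corollary~15 and Theorem~17]{Kun}) needs no new argument.

\begin{theorem}
\label{T:truncated}
Let $f$ be continuous with compact support in $Q\cap B(0,r_0)$, let $R>2r_0$,
and let the unit vector $\omega\notin M$ satisfy
\begin{equation}
\alpha(\omega)\leq1-\frac{2r_0}{R}. \label{E:condition}
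\end{equation}
Then, for $-r_0<t\leq0$, formula (\ref{E:main}) holds with $\partial Q$
replaced by $\partial Q\cap B(0,R)$. The data on this set determine
$(\Rad f_O)(t,\omega)$ for all $t\in\R$.
\end{theorem}

\begin{proof}
For these $t$ and all $g\in W$ we have $(r_0+|t|)/(1-\alpha(g\omega))\leq R$.
By (\ref{E:bounded}), the integrand in (\ref{E:Phi}) vanishes for $|y|\geq R$.
Since $\alpha(-\omega)=\alpha(\omega)$, the values $0<t<r_0$ are obtained from
(\ref{E:sym}). For $|t|\geq r_0$ the projections are zero.
\end{proof}

\medskip
In 2D, with $\omega=(\cos\gamma,\sin\gamma)$, condition (\ref{E:condition})
says that $\gamma$ differs from every multiple of $\pi/N$ by at least
$\arccos(1-2r_0/R)$, as in \cite{Kun}. In 3D it reads
\begin{equation}
\max_j\sqrt{1-\omega_j^2}\leq1-\frac{2r_0}{R}. \label{E:condition3D}
\end{equation}

\section{An example with truncated data}

This section is not needed for the proofs above. Condition (\ref{E:condition})
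is the one derived in \cite{Kun}. However, Theorem~17 of the arXiv text states
its 3D form with $|\omega_j|$ in place of $\sqrt{1-\omega_j^2}$. The following
example shows that this is a slip, which is why we state (\ref{E:condition3D})
instead.

Take $r_0=1$, $R=5$ and $\omega=(1,1,1)/\sqrt3$, so that
$\max_j|\omega_j|<1-2r_0/R$. Let $f\geq0$ be smooth and supported in
$Q\cap B(0,0.01)$, with $f(x_0)>0$ at some point $x_0$. For $-1\leq t\leq0$,
let $T(t)$ be the part of (\ref{E:Phi}) coming from $|y|\geq5$.

Consider the face $y_j=0$. If $g\omega$ has a negative coordinate other than
the $j$th one, then $|y|-y\cdot g\omega\geq5(1-1/\sqrt3)>2$, and the term
vanishes by (\ref{E:causal}). For the two remaining elements $g$ we have
$y\cdot g\omega=y\cdot\omega$ and $\sigma_g(n\cdot g\omega)=-1/\sqrt3$.
Therefore
\[
T(t)=-\frac2{\sqrt3}\int_{\partial Q\setminus B(0,5)}P(y\cdot\omega-t,y)\,dy,
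\qquad P\geq0.
\]
On this set $|y|-y\cdot\omega\geq5(1-\sqrt{2/3})>0.9$, so $T(0)=0$. Along the
ray $y=\lambda(1,1,0)/\sqrt2$, the quantity $|y-x_0|-y\cdot\omega$ is less than
$0.93$ at $\lambda=5$ and tends to infinity with $\lambda$. It thus equals $1$
for some $\lambda>5$. At that point $P(y\cdot\omega+1,y)>0$ by (\ref{E:P}), and
hence $T(-1)<0$. Consequently the truncation error $-T'(t)$ in (\ref{E:main})
does not vanish identically on $(-1,0)$.

\section{Concluding remarks}

We have obtained the reconstruction formula of \cite{Kun} as the alternating
sum of the flux identities (\ref{E:flux}). Two comments may be added.

\begin{itemize}
\item The two steps use different features of the corner. The flux identity
rests on the fact that $Q$ is a cone in which $x\cdot\theta\geq0$ for any two
vectors $x,\theta$. The cancellation rests on the fact that the reflections in
its faces generate a finite group.

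\item For smooth $f$, the derivation of (\ref{E:main}) uses only
(\ref{E:wave}) and (\ref{E:causal}), which hold in every dimension. It
therefore applies unchanged to an orthant in $\R^d$, and to the product of a
sector of opening $\pi/N$ with a half-line, a case mentioned at the end of
\cite{Kun}.
\end{itemize}

\end{document}
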